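# A short proof that an SRB measure can vary smoothly while its central exponent changes sign

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsujii and Zhang constructed a path-connected open set of partially hyperbolic endomorphisms of the 2-torus on which the SRB measure varies smoothly while its central Lyapunov exponent changes sign. We give an elementary, self-contained proof of their theorem. An integration by parts shows that the transfer operator of $(x,y)\mapsto(n^2x,\,y+n\sin x)$ converges to the projection onto constants, in operator norm on each Sobolev space $H^k$, $k\ge1$. The theorem then follows by summing a geometric series.

## 1. Introduction

### Notation

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$; the choice of period is immaterial. Integrals are taken with respect to normalized Lebesgue measure unless stated otherwise. We write $\Pi u$ for the constant function $\int u$. The Sobolev space $H^k=H^k(\mathbb T^2)$ has the norm
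$$\|u\|_k^2=\sum_{|\alpha|\le k}\int|\partial^\alpha u|^2,$$
and $\|\cdot\|_k$ also denotes the operator norm on $H^k$.

The Perron–Frobenius, or transfer, operator of a smooth local diffeomorphism $F$ of $\mathbb T^2$ is
$$P_Fu(p)=\sum_{F(q)=p}\frac{u(q)}{|\det DF(q)|}.$$
As in [TZ], an invariant probability measure is an *SRB measure* if Lebesgue almost every point of $\mathbb T^2$ is generic for it.

We use the same definition of partial hyperbolicity as [TZ], namely that of [T2, §1]. A map $F$ is *partially hyperbolic* if there are constants $\lambda,c>0$ and a continuous splitting into lines $E^c\oplus E^u$, not required to be invariant, such that
$$\|DF^j|_{E^u}\|>e^{\lambda j-c},\qquad \|DF^j|_{E^c}\|<e^{-\lambda j+c}\,\|DF^j|_{E^u}\|$$
at every point and for all $j\ge0$. It is standard that this is a $C^1$-open condition [T2, §1]. The central exponent $\chi^c$ is the Lyapunov exponent along $E^c$.

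### The result

For $\theta\in I=[0,\sqrt3/2]$, define $f_\theta:\mathbb T\to\mathbb T$ by
$$f_\theta(0)=0,\qquad f_\theta'(y)=\frac{2(1-\theta^2)}{|1-\theta e^{iy}|^2}.$$
The derivative is twice the Poisson kernel, so it has mean $2$, and $f_\theta$ is a local diffeomorphism of degree two. For a positive integer $n$, put
$$F_\theta(x,y)=\bigl(n^2x,\ f_\theta(y)+n\sin x\bigr).$$

**Theorem.** *Let $r\ge1$ be an integer and let $0<\eta<1$. Put $\mathcal H=H^{r+2}$, so that $C^\infty(\mathbb T^2)\subset\mathcal H\subset C^r(\mathbb T^2)$. For every sufficiently large $n$, the arc $\{F_\theta\}_{\theta\in I}$ has a path-connected open neighbourhood $\mathcal U\subset C^\infty(\mathbb T^2,\mathbb T^2)$, consisting of partially hyperbolic local diffeomorphisms, with the following properties.*

**(a)** *For every $F\in\mathcal U$, the operator $P_F$ is bounded on $\mathcal H$. In fact $\|P_F-\Pi\|_{r+2}\le\eta$.*

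**(b)** *On $\mathcal H$, the operator $P_F$ has the simple eigenvalue $1$, and the rest of its spectrum lies in $\{|z|\le\eta\}$.*

**(c)** *The corresponding eigenfunction $\rho_F$, normalized by $\int\rho_F=1$, is positive, and $\mu_F=\rho_F\,\mathrm{Leb}$ is the unique SRB measure of $F$.*

**(d)** *For every $C^\infty$ one-parameter family $\Phi_t$ in $\mathcal U$, the function $(t,p)\mapsto\rho_{\Phi_t}(p)$ is $C^r$. In particular, $t\mapsto\int\psi\,d\mu_{\Phi_t}$ is $C^r$ for every $\psi\in C^\infty(\mathbb T^2)$.*

**(e)** *The exponent $\chi^c(\mu_{F_\theta})$ is positive at $\theta=0$ and negative at $\theta=\sqrt3/2$.*

This contains the whole main theorem of Tsujii and Zhang [TZ, Theorem 1]. To recover their statement, round $r$ up to an integer and take their constant $\rho$ to be any number in $(\eta,1)$.

### Previous work

The only earlier proof I know is the one in [TZ]. It uses skew products whose fibre maps pass through a saddle-node bifurcation, and it has four ingredients:

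1. a Lasota–Yorke inequality on anisotropic Sobolev spaces, obtained by adapting the argument of Zhang [Z, §4], which uses local charts and dyadic decompositions in cones;
2. Hennion's theorem [H], to deduce quasi-compactness;
3. a dynamical argument, in two cases, showing that $1$ is simple and is the only eigenvalue of modulus one;
4. the perturbation theorem of Gouëzel and Liverani [GL, §8], to pass to a neighbourhood and obtain smooth dependence.

General quasi-compactness criteria have been proved by Castorrini and Liverani [CL] and by Tsujii [T3]. The latter is the shortest substitute for ingredient 1 that I know. It works on ordinary Sobolev spaces, using pseudodifferential calculus and Gårding's inequality. It bounds only the essential spectral radius, so ingredients 2–4 would still be needed.

### What is new

The proof below uses none of these four ingredients, and no pseudodifferential calculus. They are replaced by a bound on the *operator norm* for a single area-preserving map,
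$$B(x,y)=(n^2x,\ y+n\sin x).$$
We show that $\|P_B-\Pi\|_k\to0$ as $n\to\infty$ (Proposition 3). Since
$$P_{B\circ G}-\Pi=(P_B-\Pi)P_G,$$
the same holds for $B\circ G$, uniformly as $G$ ranges over any suitably bounded open set of local diffeomorphisms. These compositions form an open set, so no spectral perturbation theory is needed. Their invariant densities are close to $1$, so the sign of the central exponent can be read from an explicit integral.

Besides calculus and the openness of partial hyperbolicity, we use only Birkhoff's ergodic theorem and two immediate consequences of Fourier series: the embedding $H^{k+2}\subset C^k$ and the Poincaré inequality $\|u-\Pi u\|_0\le\|\nabla u\|_0$.

Our example differs from that of [TZ], and we do not reprove their auxiliary statements about the saddle-node family. As in [TZ], the set $\mathcal U$ depends on $r$.

**Sources of ideas.** The underlying mechanism is Tsujii's transversality between inverse branches [T1, T2, AGT]. The map $B$ is a variant of the example $(mx,\,y+m\cos2\pi x)$ in [T3], where nearly tangent branches are also handled by counting. Strong shears composed with linear endomorphisms are used to control Lyapunov exponents in [ACS]. Lemma 2 is modelled on velocity averaging lemmas [GLPS], and its integration by parts is the identity behind the div–curl lemma of Murat and Tartar [M].

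## 2. Routine bounds

The definition of $P_F$ and a change of variables give
$$\int\psi\,P_Fu=\int(\psi\circ F)\,u,\qquad P_{F\circ G}=P_FP_G,\qquad \Pi P_F=\Pi. \tag{1}$$

**Lemma 1.**

*(i) For each $k\ge0$ and $M\ge1$, the norms $\|P_G\|_k$ are uniformly bounded over all smooth maps $G$ with $\|DG\|_{C^k}\le M$ and $|\det DG|\ge1/M$.*

*(ii) Let $G_t$ be a smooth family of local diffeomorphisms, with $t$ in a compact interval. For all $k,\ell\ge0$ there is a constant $C$ such that*
$$\|\partial_t^\ell(P_{G_t}u)\|_k\le C\|u\|_{k+\ell}\qquad\text{for all }u\in C^\infty(\mathbb T^2).$$

*Proof.* The map $G$ is a covering with $d=\int|\det DG|$ sheets, so $P_G1\le dM$. By Cauchy–Schwarz, $|P_Gu|^2\le P_G1\cdot P_G|u|^2$. Integrating gives
$$\|P_G\|_0^2\le\sup P_G1\le dM, \tag{2}$$
and $d$ is bounded in terms of $M$.

The local inverse branches are smooth, and in (ii) they are jointly smooth in $(t,p)$. Hence so is $P_Gu$ for smooth $u$. We have
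$$\partial_iP_Gu=P_G\operatorname{div}\bigl(u\,(DG)^{-1}e_i\bigr),\qquad
\partial_tP_{G_t}u=-P_{G_t}\operatorname{div}\bigl(u\,(DG_t)^{-1}\partial_tG_t\bigr). \tag{3}$$
To check these formulas, pair with a test function $\psi$, use (1) and $(D\psi)\circ G=D(\psi\circ G)(DG)^{-1}$, and integrate by parts.

By (3), each derivative of order $j$ of $P_Gu$ has the form $P_GAu$, where $A$ is a differential operator of order at most $j$ with smooth coefficients. In (i), these coefficients are polynomials in the entries of $(DG)^{-1}$ and their derivatives of order at most $k$, so they are bounded in terms of $k$ and $M$. In (ii), they are bounded by compactness. Now apply (2). ∎

## 3. The main estimate

Write $L=P_B$. The map $B$ has $n^2$ sheets and Jacobian $n^2$. Thus $L1=1$, and $\|L\|_0\le1$ by (2). The first formula in (3) becomes
$$\partial_yL=L\partial_y,\qquad \partial_xL=LX,\qquad\text{where } X=\frac1{n^2}\,\partial_x-\frac{\cos x}{n}\,\partial_y. \tag{4}$$
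Horizontal derivatives of $Lu$ therefore gain a factor $1/n$. The next lemma handles the vertical derivative. Subscripts $x$ and $y$ denote partial derivatives.

**Lemma 2.** *For all $u\in C^\infty(\mathbb T^2)$, we have $\|Lu_y\|_0\le3n^{-1/24}\|u\|_1$.*

*Proof.* We may assume that $u$ is real. Let $\mathbb E$ denote the average over the $n^2$ values $\tau=2\pi j/n^2$, $0\le j<n^2$. The maps
$$T_\tau(x,y)=\bigl(x+\tau,\ y+n\sin x-n\sin(x+\tau)\bigr)$$
are area-preserving diffeomorphisms, and the points $T_\tau(p)$ are exactly the preimages of $B(p)$ under $B$. Hence $(Lw)\circ B=\mathbb E\,(w\circ T_\tau)$ for every function $w$.

Suppressing the dependence on $\tau$, put
$$v=u\circ T_\tau,\qquad c(x)=\cos x-\cos(x+\tau)=2\sin\frac\tau2\,\sin\frac{\tau+2x}2 .$$
The chain rule gives
$$v_y=u_y\circ T_\tau,\qquad v_x=u_x\circ T_\tau+n\,c\,v_y. \tag{5}$$
By (1),
$$\|Lu_y\|_0^2=\int u_y\cdot(Lu_y)\circ B=\mathbb E\int u_yv_y. \tag{6}$$
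Let $\varepsilon=n^{-1/6}$ and $\delta=\varepsilon^5$. We split the last integral using
$$1=ac+b,\qquad a=\frac{c}{\delta+c^2},\qquad b=\frac{\delta}{\delta+c^2}.$$

*The term with $ac$.* Since $a$ does not depend on $y$, integrating by parts in $y$ and then in $x$ gives $\int a\,u_yv_x=\int(au)_x\,v_y$. By (5), therefore,
$$n\int ac\,u_yv_y=\int(au)_x\,v_y-\int a\,u_y\,(u_x\circ T_\tau).$$
We have $|a|\le1/(2\sqrt\delta)\le1/\delta$ and $|a'|\le|c'|/\delta\le2/\delta$. Composition with $T_\tau$ preserves $L^2$ norms, so Cauchy–Schwarz yields, for each $\tau$,
$$\Bigl|\int ac\,u_yv_y\Bigr|\le\frac4{n\delta}\,\|u\|_1^2=4\varepsilon\,\|u\|_1^2. \tag{7}$$

*The term with $b$.* Fix $x$. Recall that $|\sin(z/2)|\ge\operatorname{dist}(z,2\pi\mathbb Z)/\pi$. If $\tau$ is at distance at least $\pi\varepsilon$ in $\mathbb T$ from both $0$ and $-2x$, then $|c(x)|\ge2\varepsilon^2$, and so $b(x)\le\varepsilon/4$. The other values of $\tau$ lie in two arcs of length $2\pi\varepsilon$, so there are at most $2(\varepsilon n^2+1)$ of them. Since $0\le b\le1$,
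$$\mathbb E\,b(x)^2\le\frac\varepsilon4+2\varepsilon+\frac2{n^2}\le5\varepsilon .$$
By Cauchy–Schwarz, and because $\|v_y\|_0=\|u_y\|_0$,
$$\Bigl|\mathbb E\int b\,u_yv_y\Bigr|\le\Bigl(\int u_y^2\;\mathbb E\,b^2\Bigr)^{1/2}\Bigl(\mathbb E\int v_y^2\Bigr)^{1/2}\le\sqrt{5\varepsilon}\,\|u\|_1^2. \tag{8}$$

Combining (6)–(8) gives
$$\|Lu_y\|_0^2\le(4\varepsilon+\sqrt{5\varepsilon})\,\|u\|_1^2\le7n^{-1/12}\|u\|_1^2.\qquad∎$$

**Proposition 3.** *For every integer $k\ge1$ there is a constant $C_k$, independent of $n$, such that*
$$\|L-\Pi\|_k\le C_k\,n^{-1/24}.$$

*Proof.* Let $u$ be smooth and let $1\le i+j\le k$. By (4),
$$\partial_x^i\partial_y^j(Lu-\Pi u)=LX^i\partial_y^ju .$$
Suppose $i\ge1$. The coefficients of $nX$ and all their derivatives are bounded uniformly in $n$, and $\|L\|_0\le1$. So the right side has $L^2$ norm $O(n^{-1})\|u\|_k$.

If $i=0$, Lemma 2 applied to $\partial_y^{j-1}u$ bounds this norm by $3n^{-1/24}\|u\|_k$.

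Finally, $Lu-\Pi u$ has mean zero. By the Poincaré inequality, its $L^2$ norm is at most that of its gradient, which we have just estimated. ∎

## 4. Proof of the Theorem

Put $s=r+2$. Decreasing $\eta$ only strengthens the statement. So we may assume that $\eta\le1/12$ and, by the Sobolev embedding, that $\|u\|_s\le2\eta$ implies $\sup|u|\le1/2$.

We need two facts about the circle maps:
$$\frac17<f_\theta'<28,\qquad \int\log f_\theta'=\log(2-2\theta^2)\qquad(\theta\in I). \tag{9}$$
The first holds because $(1+\theta)/(1-\theta)\le7+4\sqrt3<14$. The second holds because $\log|1-\theta z|$ is harmonic near the closed unit disc and vanishes at $0$.

### Step 1. The open set, and (a)

Let $g_\theta(x,y)=(x,f_\theta(y))$, so that $F_\theta=B\circ g_\theta$. Choose $M$ so that every $g_\theta$ lies in the open set
$$\mathcal V=\bigl\{G\in C^\infty(\mathbb T^2,\mathbb T^2):\ \|DG\|_{C^s}<M,\ \ \min|\det DG|>1/M\bigr\}.$$
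This set does not depend on $n$. For $F=B\circ G$ with $G\in\mathcal V$, (1) gives
$$Q_F:=P_F-\Pi=(L-\Pi)P_G .$$
By Lemma 1(i) and Proposition 3, for every sufficiently large $n$,
$$\|Q_F\|_k\le\eta\qquad\text{for all }F\in B\circ\mathcal V\text{ and }1\le k\le s. \tag{10}$$
Fix such an $n$, with $n\ge6$.

The set $B\circ\mathcal V$ consists of local diffeomorphisms, and it is open. Indeed, let $G=(G_1,G_2)\in\mathcal V$. Every map near $B\circ G$ has the form $B\circ G+w$ with $w\in C^\infty(\mathbb T^2,\mathbb R^2)$ small. This map equals $B\circ\widetilde G$, where
$$\widetilde G=\bigl(G_1+n^{-2}w_1,\ \ G_2+w_2+n\sin G_1-n\sin(G_1+n^{-2}w_1)\bigr),$$
and $\widetilde G\in\mathcal V$ when $w$ is small enough.

Next,
$$DF_\theta=\begin{pmatrix}n^2&0\\ n\cos x&f_\theta'(y)\end{pmatrix}. \tag{11}$$
Hence $\|DF_\theta^je_1\|\ge n^{2j}\ge36^j$ and $\|DF_\theta^je_2\|\le28^j$. So each $F_\theta$ is partially hyperbolic, with $E^u$ horizontal and $E^c$ vertical.

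The partially hyperbolic maps in $B\circ\mathcal V$ thus form an open set containing the arc $\{F_\theta\}$. Let $\mathcal U$ be the path component of this set that contains the arc. It is open because $C^\infty(\mathbb T^2,\mathbb T^2)$ is locally path-connected. Now (a) follows from (10).

### Step 2. The spectrum: (b)

For $F\in\mathcal U$, define
$$\rho_F=\sum_{j\ge0}Q_F^j1. \tag{12}$$
By (10), the series converges in $\mathcal H$ to a real function, and
$$\|\rho_F-1\|_s\le\frac{\eta}{1-\eta}\le2\eta. \tag{13}$$
Since $\Pi Q_F=0$, we have $\int\rho_F=1$. Therefore $P_F\rho_F=1+Q_F\rho_F=\rho_F$.

The splitting $\mathcal H=\mathbb C\rho_F\oplus\ker\Pi$ is invariant under $P_F$. On $\ker\Pi$, the operator $P_F$ equals $Q_F$ and so has norm at most $\eta$. This proves (b). It also shows that
$$P_F^ju\longrightarrow\Bigl(\int u\Bigr)\rho_F\quad\text{in }\mathcal H,\qquad\text{for every }u\in\mathcal H. \tag{14}$$

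### Step 3. The SRB measure: (c)

By (13), $\rho_F\ge1/2$. So $\mu_F$ is an invariant probability measure equivalent to Lebesgue measure.

Let $A=F^{-1}A$ be a Borel set. For every smooth $u$, (1) and (14) give
$$\int_Au=\int_AP_F^ju\longrightarrow\mu_F(A)\int u .$$
Thus $\mathbf 1_A$ is constant almost everywhere, and $\mu_F$ is ergodic.

Apply Birkhoff's theorem to a countable dense set of continuous functions. It shows that $\mu_F$-almost every point, and hence Lebesgue almost every point, is generic for $\mu_F$. A point is generic for at most one measure, so $\mu_F$ is the unique SRB measure.

### Step 4. Smooth dependence: (d)

We differentiate (12) term by term. Restrict $t$ to a compact interval, and write $Q_t=Q_{\Phi_t}$ and $Q_t^{(\ell)}u=\partial_t^\ell(Q_tu)$. Each function $Q_t^j1$ is smooth in $(t,p)$, because the inverse branches of $\Phi_t$ are.

For $j\ge1$ and $0\le\ell\le r$, the product rule expresses $\partial_t^\ell(Q_t^j1)$ as a sum of $j^\ell$ terms of the form
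$$Q_t^{(\ell_1)}\cdots Q_t^{(\ell_j)}1,\qquad \ell_1+\dots+\ell_j=\ell .$$
Estimate such a term from right to left, starting with $\|1\|_s=1$.

- A factor with $\ell_i>0$ lowers the Sobolev index by $\ell_i$ and costs at most a constant $C\ge1$, by Lemma 1(ii). There are at most $\ell$ such factors.
- Every other factor keeps the index and has norm at most $\eta$. This follows from (10), since the index stays between $s-r=2$ and $s$.

Consequently
$$\|\partial_t^\ell(Q_t^j1)\|_{s-\ell}\le C^\ell\,j^\ell\,\eta^{\,j-\ell}.$$
The right side is independent of $t$ and summable in $j$. Since $H^{s-\ell}\subset C^{r-\ell}$, the series (12) converges uniformly together with all its partial derivatives in $(t,p)$ of total order at most $r$. This proves (d).

### Step 5. The central exponent: (e)

By (11) and Birkhoff's theorem, $\chi^c(\mu_{F_\theta})=\int\rho_{F_\theta}\log f_\theta'$. By (9), this can be written as
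$$\chi^c(\mu_{F_\theta})=\log(2-2\theta^2)+\int(\rho_{F_\theta}-1)\log f_\theta'. \tag{15}$$
Since $|\log f_\theta'|<4$, (13) bounds the absolute value of the last integral by $8\eta\le2/3<\log2$. The first term equals $\log2$ at $\theta=0$ and $-\log2$ at $\theta=\sqrt3/2$. This proves (e) and completes the proof of the Theorem. ∎

**Remark.** The same argument locates the change of sign. For the family $F_\theta$, each factor in Step 4 has the form $(L-\Pi)\,\partial_\theta^{\ell_i}P_{g_\theta}$. Since $g_\theta$ does not depend on $n$, every such factor has norm $O(n^{-1/24})$ between the spaces used there. Summing over $j\ge1$ and using (15) gives
$$\chi^c(\mu_{F_\theta})=\log(2-2\theta^2)+O(n^{-1/24})\quad\text{in }C^r(I).$$
Thus, for large $n$, the exponent vanishes at exactly one parameter and has negative derivative there. That parameter tends to $1/\sqrt2$ as $n\to\infty$.
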